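\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\mathbb{G}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

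\begin{document}

\title{Log rationally connected surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the log Castelnuovo criterion and the log Enriques criterion for smooth quasiprojective surfaces in every characteristic $p>5$. The main step produces a free rational curve in the smooth locus of any log del Pezzo surface, a statement which is false for $p=2,3,5$.
\end{abstract}
\maketitle

\section{Introduction}

Castelnuovo's rationality criterion holds in every characteristic, by Zariski \cite{Zar}. Its analogue for open surfaces was proved over $\C$ by Zhu \cite{Zhu}, building on Miyanishi--Tsunoda \cite{MT} and on the log Enriques criterion of Keel--McKernan \cite{KM}. In characteristic zero, the results of \cite{KM} have recently been extended to higher dimensions by Chen--Tseng \cite{CT26} and Xu \cite{Xu}.

In characteristic $p$ a covering family of rational curves may be inseparable, and it then says nothing about differential forms. One must construct \emph{free} curves. Russell \cite{Rus} and Palka--Pe{\l}ka \cite{PP} treat surfaces with connected boundary and log del Pezzo pairs with nonempty boundary, and \cite{BLRT} studies free curves on smooth weak del Pezzo surfaces. Log del Pezzo surfaces of Picard number one are classified for $p>3$ \cite{Lac} and lift to characteristic zero for $p>5$ \cite{ABL,Kaw}. Freeness does not specialize, however, and to our knowledge the existence of free curves in their smooth loci was open.

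Let $(X,D)$ be a projective log smooth pair with interior $U=X-D$. A \emph{log rational curve} is a nonconstant map $f:\P^1\to X$ with $f^{-1}(D)\subset\{\infty\}$. It is \emph{free} (\emph{very free}) if $f^*\cT_X(-\log D)$ is nef (ample). The pair is \emph{separably log uniruled} (\emph{separably log rationally connected}) if such a curve exists. Equivalently, some family of nonconstant maps $\A^1\to U$ has a dominant and separable one-point (two-point) evaluation map.

We show that Zhu's theorem holds, with the same exponent, for all $p>5$.

\begin{thm}[Log Castelnuovo criterion]\label{thm:main}
Let $(X,D)$ be a projective log smooth surface pair over an algebraically closed field of characteristic $p>5$. The following are equivalent:
\begin{enumerate}
\item $(X,D)$ is separably log rationally connected;
\item $H^0(X,(\Omega^1_X(\log D))^{\otimes m})=0$ for all $m\ge1$;
\item $\kappa(X,D)=-\infty$ and $H^0(X,S^{12}\Omega^1_X(\log D))=0$.
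\end{enumerate}
\end{thm}

The proof requires the theorem of Keel--McKernan in characteristic $p$, which we obtain in its optimal range.

\begin{thm}[Log Enriques criterion]\label{thm:enriques}
In characteristic $p>5$, a projective log smooth surface pair is separably log uniruled if and only if $\kappa(X,D)=-\infty$. The smooth locus of a projective klt surface with ample anticanonical divisor contains a free rational curve. Both statements fail for $p=2,3,5$.
\end{thm}

The idea is that a Frobenius multiple of a very free curve can absorb an arbitrary rational curve, however obstructed. We resolve one exceptional curve $E$ of a log del Pezzo surface and find very free curves on the result by induction. Absorbing members of a possibly inseparable covering family makes their intersection with $E$ negligible. Absorbing curves of minimal degree then removes it.

\begin{remark}{\ }
\begin{enumerate}
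\item Unlike over $\C$, the smooth locus of a log del Pezzo surface can carry one forms. The exponent $12$ therefore arises a second time (Lemma \ref{lem:twelve}), and the word ``separably'' cannot be omitted (Section \ref{sec:eg}).
\item We do not know whether Theorem \ref{thm:main} holds for $p\le5$.
\item We use neither the main theorem of \cite{KM} nor the lists in \cite{KM,Lac} directly. Working on a quotient stack, and extracting one curve to contract another, are ideas from \cite{KM}. Section \ref{sec:ruled} adapts \cite{Zhu}, Section \ref{sec:stack} refines the smoothing of combs \cite{KMM}, and the first three steps of Section \ref{sec:min} follow the method of \cite{Zha,GZ}.
\end{enumerate}
\end{remark}

\begin{notation}
The ground field $k$ is algebraically closed of characteristic $p>5$, unless stated otherwise. The existence of curves with given discrete invariants is unaffected by enlarging $k$, which we do without comment. A general deformation of a free curve misses any given finite subset of the interior. So the existence of free or very free log rational curves passes along separable dominant maps of interiors defined outside a finite set.

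A \emph{log del Pezzo surface} is a projective klt surface $S$ of Picard number one with $-K_S$ ample. We write $S^\circ$ for the smooth locus, $Y\to S$ for the minimal resolution and $B=\sum B_i$ for its exceptional divisor. We put $b_i=-B_i^2$ and let $\alpha_i\in(0,1]$ be the log discrepancy of $B_i$. A curve and its strict transforms have the same name.

A tensor is \emph{pure} if it is a rational function times a power of a rational one form. We say that $(X,D)$ \emph{satisfies the alternative} if it has a very free log rational curve or a nonzero pure section of $(\Omega^1_X(\log D))^{\otimes12}$.
\end{notation}

\section{Log minimal model program}

We use the following results, valid for $p>5$.
\begin{enumerate}
\item[(A)] A klt surface singularity is strongly $F$-regular, and is formally $\A^2/G$ for a finite linearly reductive $G\subset GL_2$ acting freely outside the origin. Here $G=G^\circ\rtimes\Gamma$, where $G^\circ\cong\mu_r$ with $r$ a power of $p$, and $\Gamma$ has order prime to $p$ \cite{LMM}.
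\item[(B)] Let $(S,A)$ be a projective lc surface pair with $A$ reduced and $\kappa(K_S+A)=-\infty$. Then $\Omega^{[1]}_S(\log A)$ has no big subsheaf of rank one, and every log resolution lifts, with its boundary, to $W(k)$ \cite{Kaw}.
\item[(C)] If $S$ is klt, one forms on $S^\circ$ have at most log poles along $B$ \cite[Theorem 1.2]{Gra}.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $(S,A)$ be plt of Picard number one, with $A$ reduced (possibly zero) and $-(K_S+A)$ ample. Then $Y$ and the geometric generic fiber of a lift of $(Y,A+B)$ have the same Picard lattice and nef cone, and the same classes of $(-1)$-curves and of $\P^1$-fibrations.
\end{lemma}

\begin{proof}
The lattices agree because $Y$ is rational. A negative curve on $Y$ is a component of $A+B$ or a $(-1)$-curve, so it lifts. A nef class on the generic fiber is therefore pseudoeffective on $Y$ and nonnegative on its negative curves, hence nef. The converse always holds, and the other assertions follow.
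\end{proof}

In the next sections we prove four statements.

\begin{proposition}\label{prop:ruled}
If $U$ contains a cylinder $\A^1\times T_0$, with $T_0$ a curve, then $(X,D)$ is separably log uniruled and satisfies the alternative.
\end{proposition}

\begin{proposition}\label{prop:boundary}
Let $X\to S$ be a birational morphism pushing $D$ forward to $A\ne0$. Assume that $(S,A)$ is dlt of Picard number one and $-(K_S+A)$ is ample. Then $S^\circ-A$ has a free log rational curve, and $(X,D)$ satisfies the alternative.
\end{proposition}

\begin{proposition}\label{prop:upgrade}
Let $X\to S$ be a birational morphism to a log del Pezzo surface which contracts $D$. If $S^\circ$ contains a free rational curve, then $(X,D)$ satisfies the alternative.
\end{proposition}

\begin{thm}\label{thm:free}
The smooth locus of a log del Pezzo surface contains a free rational curve.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:enriques}]
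Free log rational curves cover a dense subset of $X$ and have negative $(K_X+D)$-degree, so their existence gives $\kappa(X,D)=-\infty$. Log tensors and log symmetric forms vanish along very free ones. Thus (1) implies (2) and (3). Condition (2) also gives $\kappa(X,D)=-\infty$.

Assume $\kappa(X,D)=-\infty$. By the minimal model program and abundance for surfaces \cite{Tan}, $(X,D)$ contracts to a dlt Mori fiber space. If the base is a curve, $D$ has degree at most one on the fibers, and $U$ contains a cylinder. Otherwise we are in the situation of Proposition \ref{prop:boundary}, or of Theorem \ref{thm:free} and Proposition \ref{prop:upgrade}. In each case $(X,D)$ is separably log uniruled and satisfies the alternative. A nonzero pure tensor violates both (2) and (3), so each of them implies (1).

A klt surface with $-K$ ample contracts to a log del Pezzo surface or to a $\P^1$-fibration, so its smooth locus contains a free curve. For $p\le5$, see Section \ref{sec:eg}.
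\end{proof}

\section{Log ruled case}\label{sec:ruled}

\begin{proof}[Proof of Proposition \ref{prop:ruled}]
The cylinder gives free curves. After blowing up, and replacing $D$ by its preimage, it extends to a $\P^1$-fibration $X\to T$. For $t\in T$ let $d_t$ be the least multiplicity prime to $p$ of a component of the fiber $X_t$ not contained in $D$. Put $d_t=\infty$ if there is none.

Let $z$ be a parameter at $t$. The form $dz/z$ is logarithmic along $D$, and regular along components of multiplicity divisible by $p$. Every other component of $X_t$ has multiplicity at least $d_t$. Hence $z^{\lceil12/d_t\rceil}(dz/z)^{\otimes12}$ is a regular log tensor along $X_t$. So sections of
\[
12K_T+\sum_t\lfloor12(1-1/d_t)\rfloor\,t
\]
give pure sections on $(X,D)$. Suppose there are none. Then $T=\P^1$, and the values $d_t>1$ are either at most two in number, with at most one infinite, or form a triple $(2,2,n)$ with $n<\infty$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

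The corresponding cyclic or polyhedral group has order prime to $p$. Its quotient map restricts to a separable $g:\A^1\to T$ whose ramification index at each $s$ is a multiple of $d_{g(s)}<\infty$. Thus $g$ lifts to $U$ over each complete local ring of $\A^1$.

Let $y$ be the fiber coordinate of the cylinder. Choose a rational function $y_0(s)$, regular over $T_0$, which closely approximates these lifts at the finitely many points not over $T_0$. Let $h(s)$ be a polynomial vanishing to high order at those points. The sections $y=y_0+h\cdot(u_0+u_1s)$ map $\A^1$ into $U$. Together with their affine reparametrizations, they have a dominant separable two-point evaluation.
\end{proof}

\section{Platonic case}

The first lemma is the theorem of Miyanishi--Tsunoda in characteristic $p$; compare \cite{PP}.

\begin{lemma}\label{lem:MT}
In Proposition \ref{prop:boundary}, $S^\circ-A$ contains a cylinder or is isomorphic to $(\A^2-0)/G$ with $G$ as in \textup{(A)}.
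\end{lemma}

\begin{proof}
By adjunction, the connected component of $A+B$ containing $A$ is a chain of rational curves, or a fork with center $A$ whose arms have a Platonic triple of determinants. It is not negative semidefinite. In the first case, elementary transformations turn it into a chain ending in a $0$-curve, whose pencil gives a cylinder.

In the second case, pass to the lift to characteristic zero. Let $H$ be the pullback of $-(K_S+A)$. Riemann--Roch gives
\[
\chi(\cT_Y(-\log(A+B)))=K_Y\cdot(K_Y+A+B)\ge H^2+H\cdot A>0,
\]
and $h^2=0$ by Bogomolov--Sommese vanishing. So $\G_a$ or $\G_m$ acts on $(S,A)$, necessarily fixing $A$ pointwise.

Suppose $\G_a$ acts. Regard $A$ as an orbifold curve, with normal bundle $N$. The leading term of the vector field is a nonzero map $N^j\to\cT(-\log A)|_A$ with $j\ge1$. The target is the Atiyah extension of $\cT_A$ by $\cO$, so the induced map $N^j\to\cT_A$ is nonzero. On the universal cover $\P^1$ of $A$ it has at most one zero, hence none, because the polyhedral group has no fixed point. This splits the extension, contradicting $\deg N>0$.

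So $\G_m$ acts, and $S-A$ is a cone over the orbifold $A$. Thus $Y$ has a $\P^1$-fibration with two disjoint sections in $A+B$ and three singular fibers, each a chain joining them with a single $(-1)$-curve. By Lemma \ref{lem:lift} the same holds over $k$. Such a configuration is determined by its dual graph, and $S-A$ is the cone $\A^2/G$ with the same graph.
\end{proof}

The next lemma allows $A=0$, and will be used again.

\begin{lemma}\label{lem:criterion}
Let $(X,D)\to(S,A)$ be as in Proposition \ref{prop:boundary} or \ref{prop:upgrade}. Let $\tau\neq0$ be a pure section of $(\Omega^1)^{\otimes12}$ on $S^\circ-A$ with at most log poles along every divisor over $S$. Assume:
\begin{enumerate}
\item[(P)] for every exceptional curve $\Sigma\not\subset D$ over $A\cup\Sing S$ and every finite $Z\subset X$, there are log rational curves $C$ missing $Z$ and the other exceptional curves, with $\Sigma\cdot C>0$ and $-(K_S+A)\cdot C/(\Sigma\cdot C)$ arbitrarily large.
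\end{enumerate}
Then $(X,D)$ satisfies the alternative.
\end{lemma}

\begin{proof}
The tensor $\tau$ is a rational section of $N^{12}$ for a saturated $N\subset\Omega^1_X(\log D)$. By (B), its divisor is exceptional over $S$. If $\tau$ is not regular, it has a pole along some $\Sigma$ as in (P). Let $Z$ be the locus where $N$ is not a subbundle. For the curves in (P), $\cT_X(-\log D)|_C$ is an extension of $N^{-1}|_C$ by $N(-K_X-D)|_C$. The degree of the first is a positive multiple of $\Sigma\cdot C$. The degree of the second differs from $-(K_S+A)\cdot C$ by a fixed multiple of $\Sigma\cdot C$. So some $C$ is very free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
By Proposition \ref{prop:ruled}, we may assume $S^\circ-A=(\A^2-0)/G$. If $G^\circ=1$, images of general lines are very free. Otherwise let $G^\circ=\mu_r$ act with weights $(1,e)$. The \'etale cover $(\A^2-0)/\mu_r$ contains the cylinder $\{x\ne0\}$, which gives free curves. It carries the nonzero form $\omega=\dlog x^r=e^{-1}\dlog y^r$. An element of $\Gamma$ either centralizes $\mu_r$ and fixes $\omega$, or exchanges the axes, in which case $e^2\equiv1\pmod r$. So $\tau=\omega^{12}$ descends, and it has log poles along every divisor.

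To check (P), take an arc transverse to $\Sigma$ at a general point. After a ramified cover it lifts to $\A^2(k((t)))$. Truncate this lift at a high order $M$, and add $t^M$ times a general pair of polynomials of large degree. The resulting curves meet $\Sigma$ at $t=0$ with fixed multiplicity, end at a general point of $A$, and otherwise miss any given finite subset of $\A^2$.
\end{proof}

\section{Absorbing rational curves}\label{sec:stack}

In this section $S$ is any projective klt surface.

\begin{notation}
Let $\cS\to S$ be the smooth tame stack with local charts $[\A^2/G]$ \cite{Sat}, and write $\Gamma_P$ for the group $\Gamma$ at $P\in\Sing S$. The cotangent complex $\mathbb L$ of $\cS$ is perfect of amplitude $[0,1]$. For a map $f$ to $\cS$ put $\Omega_f=\mathcal H^0(f^*\mathbb L)$, with derived pullback. Locally this is the kernel of a map of vector bundles.

Fix $n$ prime to $p$ and divisible by all $|\Gamma_P|$, and a generator of $\mu_n$. A \emph{twisted curve} $R$ is $\P^1$ with an $n$-th root structure at finitely many markings. A map $f:R\to\cS$, not necessarily representable, has a \emph{monodromy} at each marking over $P$, which is a conjugacy class in $\Gamma_P$. Markings with trivial monodromy can be forgotten. For a line bundle $M$, Serre duality gives
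\begin{equation}\label{eq:dual}
\Ext^1(f^*\mathbb L,M)^\vee=H^0(R,\Omega_f\otimes\omega_R\otimes M^{-1}).
\end{equation}
If $f$ meets $S^\circ$, then $\cT_f=\Omega_f^\vee$ has rank two. We call $f$ free (very free) if the pushforward of $\cT_f$ to $\P^1$ is nef (ample).

A \emph{Frobenius multiple} of $f$ is its composite with a Frobenius map of degree $q\equiv1\pmod n$. It has the same monodromies, and is constant modulo $t^q$ for every local parameter $t$. If $f$ is very free, the new $\cT_f$ contains $\cO(q)^2$. Since Frobenius trivializes $\mu_r$-torsors over $k((t))$, every rational curve meeting $S^\circ$ has a Frobenius multiple which lifts to a twisted curve in $\cS$. Where the curve crosses $B$ transversally at a point of $B_i$, the monodromy is a class $\gamma_i$ depending only on $B_i$.
\end{notation}

\begin{lemma}\label{lem:contain}
Let $f$ be a map from a smooth curve to $\cS$ which meets $S^\circ$, and let $\tilde f$ be the induced map to $Y$. Then $\Omega_f\subset\tilde f^*\Omega^1_Y(\log B)$.
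\end{lemma}

\begin{proof}
The claim is local, and may be checked after a ramified cover of the curve. By Abhyankar's lemma we may replace $Y$ by a local Kummer cover $Y'$, branched along $B$ and of degree prime to $p$, which maps to $\A^2/G^\circ$. If $G^\circ=1$, then $\Omega_f$ is generated by $dx$ and $dy$, which are regular on $Y'$.

Otherwise write $[\A^2/\mu_r]=[(\A^2\times\G_m)/\G_m]$, with coordinates $x,y,z$ of weights $1,e,-r$. By symmetry assume $\ord x\le\ord y$ along $f$. Then $\Omega_f$, the kernel of contraction with the Euler field, is generated by $\dlog(x^rz)$ and $y\dlog(y/x^e)$. Let $\xi,\eta$ be equations on $Y'$ of the strict preimages of the axes. Each of
\[
x^rz/\xi^r,\qquad y^rz^e/\eta^r,\qquad (y/x^e)/(\eta/\xi^e)
\]
is a unit times a monomial in the boundary coordinates, and the first two are regular. So $\dlog(x^rz)$ is a log form, and $y/\eta$ and $y/\xi$ are regular along $f$. Hence $y\dlog(y/x^e)$ is a regular combination of $d\eta$, $d\xi$ and a log form.
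\end{proof}

\begin{lemma}\label{lem:cap}
Let $f:\P^1\to Y$ be nonconstant, with $f^{-1}(B)$ having at most two points. If $f^*\cT_Y(-\log B)$ is nef (ample), then $S^\circ$ contains a free (very free) rational curve.
\end{lemma}

\begin{proof}
Put the two points at $0,\infty$ and compose with $t\mapsto t^{nq}$. This gives a map $\P^1\to\cS$, which is free (very free) by Lemma \ref{lem:contain}. By \eqref{eq:dual}, the evaluation map of its deformations is smooth. So a general deformation misses the stacky points, which have codimension two.
\end{proof}

We use the following principle. Let $\cC$ be a regular proper flat family of possibly twisted curves over $k[[\eps]]$, and let $Z\ge\cC_0$ be a vertical divisor. The obstructions to extending a map $\sigma$ from $Z$ to a smooth stack across the thickenings $Z+j\cC_0$ all lie in $\Ext^1(\sigma^*\mathbb L|_{\cC_0},\cO_{\cC_0}(-Z))$. If this group vanishes, $\sigma$ extends to $\cC$. Algebraization holds by \cite{HR}, since our targets are of finite type with affine stabilizers.

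\begin{construction}\label{con}
Let $f$ be a map from $R=\P^1$ which is constant modulo $t^{m+1}$ at points $x_1,\dots,x_j$. Let $\cC$ be the blow up of $R\times\Spec k[[\eps]]$ at the points $(x_i,0)$, with exceptional curves $F_i$. Let $h_i$ be maps from $F_i$ agreeing with $f$ at the nodes.

The map $\rho(t,\eps)=[t:\eps]$ retracts the formal neighborhood of $F_i$ onto $F_i$, and contracts the branch of $R$ to the node. Hence $f$ and the $h_i\rho$ glue to a map from
\[
Z=R+(m+1)\sum F_i=\cC_0+m\sum F_i.
\]
The bundle $\cO(-Z)$ has degree $m$ on $F_i$, and restricts to $\cO(-m\sum x_i)$ on $R$. So the map extends to $\cC$ provided that
\[
H^0(F_i,\Omega_{h_i}(-m-1))=0\quad\text{and}\quad H^1\bigl(R,\cT_f(-m\textstyle\sum x_i)\bigr)=0.
\]
For fixed $h_i$, the first condition holds for large $m$. The second then holds for a high Frobenius multiple $f$ of a very free curve, even after any fixed negative twist on $R$. By semicontinuity, the summands of the tangent bundle on the generic fiber can thus be made as positive as we like.
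\end{construction}

\begin{lemma}\label{lem:fusion}
Suppose $\cS$ contains a very free twisted curve with monodromies $g,g_1,\dots,g_s$, and a twisted curve, possibly constant in $S$, with monodromies $g^{-1},g'_1,\dots,g'_u$. Then it contains a very free twisted curve with monodromies $g_1,\dots,g_s,g'_1,\dots,g'_u$.
\end{lemma}

\begin{proof}
We may assume $u\ge1$ by adding a trivial monodromy. Perform Construction \ref{con} on a Frobenius multiple of the first curve, in the chart $[\Spec k[[t,\eps]]/\mu_n]$ at the marking $g$. The exceptional curve is $[\P^1/\mu_n]$. The group acts with opposite weights on the branches of the node, and the marking moves to the other fixed point. Take $n$-th roots along $u-1$ further fibers of $\rho$, so that the exceptional curve becomes the second twisted curve. The maps glue as before. By \eqref{eq:dual} the obstructions vanish for $q\gg m\gg0$, also after twisting by $\cO(-2)$ on $R$. The generic fiber is the required curve.
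\end{proof}

Call $g\in\Gamma_P$ \emph{erasable} if, whenever $(g,g_1,\dots,g_s)$ are the monodromies of a very free twisted curve, so are $(g_1,\dots,g_s)$.

\begin{lemma}\label{lem:erase}
The erasable elements form a normal subgroup of $\Gamma_P$. If some twisted curve has exactly two markings, with monodromies $g$ and $h$, then $g^j$ is erasable if and only if $h^j$ is.
\end{lemma}

\begin{proof}
As $p\nmid|\Gamma_P|$, Riemann's existence theorem gives twisted curves in $B\Gamma_P$ with monodromies $((g_1g_2)^{-1},g_1,g_2)$. Apply Lemma \ref{lem:fusion} to these for the first claim, and to the covers $t\mapsto t^j$ of the given curve for the second.
\end{proof}

\section{From free to very free curves}

\begin{lemma}\label{lem:forms}
If $S$ is klt with $-K_S$ ample, of any Picard number, then $H^0(S^\circ,\Omega^1)=\Cl(S)[p]\otimes k$. A class $L$ with $pL=\operatorname{div}u$ corresponds to $\dlog u$.
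\end{lemma}

\begin{proof}
As $Y$ is rational, (C) and the residue sequence identify this space with the kernel of $\bigoplus kB_i\to H^1(Y,\Omega^1_Y)=\Pic(Y)\otimes k$.
\end{proof}

The next lemma is a special case of Shen's results \cite{She}.

\begin{lemma}\label{lem:shen}
Let $S$ be a log del Pezzo surface such that $S^\circ$ contains a free curve but no very free curve. Then $\Omega^1_{S^\circ}$ has a saturated subsheaf $N$ of rank one with $N\equiv0$. Moreover, there is a finite purely inseparable $S'\to S$, with $S'$ normal, such that $S'^\circ$ contains a very free curve.
\end{lemma}

\begin{proof}
Every free curve has tangent bundle $\cO(a)\oplus\cO$ with $a>0$. Two of them through a point have the same positive direction there, since otherwise their union smooths to a very free curve. As evaluation maps are smooth, these directions descend to a foliation $\cF$, whose conormal sheaf is $N$.

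The images $C$ of free curves are leaves moving in a separable family, so $\cF$ is $p$-closed. Let $\pi:S\to S/\cF$. Along a general $C$, the bundle $\pi^*\cT_{S/\cF}$ is an extension of $\cF^p$ by $\cT_S/\cF$. So $C_1=\pi(C)$ is a free curve in the smooth locus. Since $C\to C_1$ has degree $p$, we have $C^2=pC_1^2$. These numbers are positive integers, so after finitely many such quotients we find a very free curve. A Frobenius twist of the last quotient maps to $S$.
\end{proof}

\begin{lemma}\label{lem:twelve}
In Lemma \ref{lem:shen}, $N^{12}$ has a nonzero section, with at most log poles along every divisor over $S$.
\end{lemma}

\begin{proof}
The class $N$ is torsion. Let $d$ be the prime-to-$p$ part of its order, and $S_1\to S$ the corresponding cyclic cover of degree $d$. Then $S_1$ is klt with $-K_{S_1}$ ample. So any two numerically trivial rank one subsheaves of $\Omega^1_{S_1^\circ}$ have zero wedge product, and every one form is a section of the saturated pullback $N_1$ of $N$. If $N_1$ were nontrivial, $\Cl(S_1)$ would have $p$-torsion, and Lemma \ref{lem:forms} would give a section of $N_1$, which is absurd. Thus $N_1$ is generated by a form $\dlog u$, we have $\Cl(S_1)[p]=\Z/p$, and $\Z/d$ acts faithfully on this group. It remains to show $d\mid12$.

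By (B) and Serre duality, the log tangent bundle of the minimal resolution of $S_1$ has no $H^2$. As $p\nmid d$, this resolution lifts equivariantly, with its boundary, to characteristic zero. There the class of order $p$ defines a cover which is again klt with $-K$ ample. This is a rational surface with an action of $\Z/p\rtimes\Z/d$. By the equivariant minimal model program, this group acts faithfully on a conic bundle or a smooth del Pezzo surface.

Suppose a generator $g$ of $\Z/p$ is conjugate to $g^j$. On a conic bundle, the eigenvalues of $g$ on the base, or on the fibers if the base is fixed, give $j=\pm1$. In degree at most five, the group embeds in the Weyl group of $E_8$, so $p=7$ and $j^6=1$. In degree at least six, the surface is toric and $g$ lies in a maximal torus. Then $g$ and $g^j$ are conjugate under the normalizer of this torus, hence by an element of finite order of $GL_2(\Z)$. In all cases $j^{12}=1$.
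\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upgrade}]
We may assume that $S^\circ$ contains no very free curve. By Lemmas \ref{lem:criterion} and \ref{lem:twelve}, it suffices to check (P). Blow up $Z$, and let $V$ be the complement of the exceptional curves other than $\Sigma$. Let $P\in S$ be the image of $\Sigma$. A \emph{filling} of an arc is a morphism $\Phi:\Spec k[[t,\eps]]-\{0\}\to V$ which restricts to the arc on $\eps=0$. Fillings pull back under ramified covers of the arc.

\emph{Step 1. There is a rational curve $F$ meeting $V-\Sigma$, all of whose arcs have fillings, with one filling meeting $\Sigma$.} Free curves in $V-\Sigma$ cover a dense subset of $S$, so some stable limit of them has a nonconstant component $F$ through $P$. Contracting the other components of the central fiber gives fillings at all points of $F$.

Let $\beta(s)$ be a nonconstant arc in the chart $\A^2$ at $P$ whose image in $X$ is centered on $\Sigma\cap V$. For large $M$, any arc congruent to $\beta$ modulo $s^M$ has the same center. Replace $F$ by a cover, so that one of its arcs lifts to an arc $\gamma(t)$ in $\A^2$ vanishing to order $M$. Use for this arc the filling
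\[
\Phi(t,\eps)=\gamma(t)+\beta(\eps t)+\eps t^Mv,\qquad v\in k^2\text{ general}.
\]
Its two coordinates have no common prime factor other than $t$, and it maps the point $t=0$ to $\Sigma\cap V$.

\emph{Step 2.} Take $S'$ from Lemma \ref{lem:shen}, and a resolution $X'$ of it which maps to $X$. After composing with Frobenius, $F$ and its fillings lift to $X'$. Let $\Theta$ be the preimage of all exceptional curves of $X\to S$, and let $y_i\in F$ be the points mapping to $\Theta$. There is a very free curve in $X'-\Theta$ which meets $F$. Attach $F$ to a Frobenius multiple of it by Construction \ref{con}, prescribing the map also on large multiples of the divisors $\rho^{-1}(y_i)$. This only increases the required $m$. We get curves $f$ in $X'$ which agree with $F$ to any desired order at the $y_i$, and hence meet $\Theta$ nowhere else. Their degree in $S$ and the summands of $f^*\cT_{X'}$ can be made arbitrarily large.

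\emph{Step 3.} Blow up $\P^1\times\Spec k[[\eps]]$ over the points $(y_i,0)$, so that the fillings $\Phi_i$ become morphisms to $X'$. Call the result $\cC$. Choose an effective exceptional divisor $Z_0$, depending only on the $\Phi_i$, such that $-Z_0$ is sufficiently ample on the exceptional part of $\cC_0$. For suitable $f$ from Step 2, the maps $f$ and $\Phi_i$ glue on $\cC_0+Z_0$ and the obstructions vanish. So we get a map $\cC\to X'$.

By conservation of degree, the generic fiber meets each component of $\Theta$ as often as the $\Phi_i$ do for $\eps\ne0$. Its image in $X$ therefore lies in $V$ and has a fixed positive intersection number with $\Sigma$, while its degree is arbitrarily large.
\end{proof}

\section{Removing an exceptional curve}

Let $S$ be a log del Pezzo surface. The first lemma is the jet construction of \cite{DGG} and \cite[Section 2]{CT26}. We recall the argument, which does not depend on the characteristic.

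\begin{lemma}\label{lem:jets}
There is a one-parameter family of nonconstant maps $\A^1\to S^\circ$ with dense image. It may be inseparable.
\end{lemma}

\begin{proof}
Embed $S\subset\P^N$ and take a smooth complete irrational curve $C\subset S^\circ$. The cones over $S$ form a family in $\cO_C(1)^{N+1}$. Along the tautological section it is smooth, with relative tangent bundle $\mathcal E$ of rank $3$ and degree $c=-K_S\cdot C>0$. Nonconstant vertical $l$-jets based at this section, modulo scaling of the parameter, form a weighted projective bundle over $C$ of dimension $3l$.

Its coordinate algebra has a filtration whose graded algebra is the symmetric algebra on $l$ copies of $\mathcal E^\vee$, of weights $1,\dots,l$. So the tautological class $\xi$ and the fiber class $\phi$ satisfy
\[
\xi^{3l-1}\phi=(l!)^{-3},\qquad \xi^{3l}=-c\,(1+\tfrac12+\dots+\tfrac1l)(l!)^{-3}.
\]
For $\theta=c\log l/(6l)$, the class $\xi+\theta\phi$ has negative top power. Hence it is negative on some curve, necessarily horizontal. On a finite cover $C'$ of that curve we get a line bundle $L$ with $\deg L>\theta\deg(C'/C)$ and a nonconstant jet
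\[
x(t)=\sum_{j\le l}x_jt^j,\qquad x_j\in H^0(C',\cO(1)\otimes L^{-j})^{N+1}.
\]
Then $x_j=0$ for $j>\deg\cO_C(1)/\theta=o(l)$. For large $l$, the polynomial $x(t)$ therefore satisfies the equations of $S$ exactly, and defines a rational map from the total space of $L$ to $S$. It is nonconstant on the general fiber because $H^0(L^{-j})=0$ for $j>0$. It is dominant because $C$ is irrational.

The preimage of the cone over $\Sing S$, including the vertex, is closed and misses the zero section. As $\deg L>0$, it contains no horizontal curve.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\Cl(S)$ is torsion free, every rank one subsheaf of $\Omega^1_{S^\circ}$, or of a Frobenius pullback of it, has negative degree.
\end{lemma}

\begin{proof}
For $\Omega^1$ itself, use (B) and Lemma \ref{lem:forms}. If $\Omega^1$ is unstable, it is an extension of two rank one sheaves of negative degree, and we are done. If it is semistable, so are its Frobenius pullbacks, by the argument of \cite{MR}. Indeed, let $M$ destabilize the first unstable pullback $V$. The canonical connection would embed $M\otimes(V/M)^\vee$, which has positive degree, in $\Omega^1$.
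\end{proof}

\begin{proposition}\label{prop:remove}
Assume that $\Cl(S)$ is torsion free. Let $E$ be a component of $B$ with erasable monodromy, and let $T\to S$ extract $E$ alone. If $T^\circ$ contains a very free rational curve $R_0$, then so does $S^\circ$.
\end{proposition}

\begin{proof}
Glue $\cS$ and $T^\circ$ along $S^\circ$, to get a smooth nonseparated stack $\cW$. A very free map $\P^1\to\cW$ deforms into $T^\circ$. For such a curve $R$, general in its family, write
\[
\cT|_R=\cO(a)\oplus\cO(b),\qquad a\ge b>0,\qquad d=a+b.
\]
It suffices to find $R$ with $b>E\cdot R$. Indeed, $R$ is then transverse to $E$ and $\cT_Y(-\log B)|_R$ is ample. By Lemma \ref{lem:contain}, a Frobenius multiple of $R$ is a very free twisted curve in $\cS$. We erase its markings and deform it into $S^\circ$.

Normalize the general curves of Lemma \ref{lem:jets} and compose with $t\mapsto t^{n'}$, for a fixed sufficiently divisible $n'$. We get maps $h:F=\P^1\to\cS$, called \emph{teeth}, of a fixed degree $e=-K_S\cdot F>0$. They are disjoint from $E$ in $\cW$. By Lemma \ref{lem:contain}, the summands of $\Omega_h$ have degree at most a constant $c\ge0$. Restriction to the normalization gives a map
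\begin{equation}\label{eq:tangent}
\Omega_h\to\cO(-n'),
\end{equation}
whose target is the pullback of $\Omega^1_{\P^1}(\log\infty)$. At a general point it is contraction with the tangent direction of the image curve. Put $m=c+2$.

Replace $R$ by a high Frobenius multiple, and attach $j=\lfloor b/2m\rfloor$ teeth at general points. Construction \ref{con} gives $\sigma:\cC\to\cW$. Its generic fiber $R'$ has $d'=d+je$ and $E\cdot R'=E\cdot R$. We claim:
\begin{enumerate}
\item[(i)] $b'\ge b-cj\ge b/2$;
\item[(ii)] if $a>2b$ and the teeth are transverse to $\cO(a)$, then $b'\ge b+j$.
\end{enumerate}

Let $M$ be a line bundle on $\cC$ of degree $\mu$ on each tooth. A nonzero section of $\Omega_\sigma\otimes M$ on $R'$ can be scaled to a rational section $s$ on $\cC$ which is regular and nonzero at the generic point of $R$. If it has a pole of order $l$ along $F_i$, its leading term is a nonzero section of $\Omega_{h_i}(\mu-l)$. So $l\le c+\mu$.

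For (i), take $\mu=0$ and $\deg M|_R=b-cj-1$. Then $s|_R$ is a nonzero section of $\cO(b-a-1)\oplus\cO(-1)$, which is impossible.

For (ii), take $\mu=1$ and $\deg M|_R=b-1$. On $(c+1)F_i$ we have $\sigma=h_i\rho$. So \eqref{eq:tangent} sends the polar part of $s$ to a section of a sheaf filtered by the $\cO(1-n'-l)$ with $1\le l\le c+1$. That section is zero. Hence the contraction of $s|_R$ with the tangent direction of the tooth has no pole at $x_i$. The component of $s|_R$ in the quotient $\cO(-a)\otimes M$ vanishes, since $a-b\ge mj$. Thus $s|_R$ is a rational section of $\cO(-b)\otimes M=\cO(-1)$, and by transversality it has no poles. This is impossible, and the claim follows.

Now iterate, starting from $R_0$ and taking a general deformation after each step. We show that $b/d$ stays bounded away from zero. In case (ii), $b'/d'\ge\min(b/d,1/e)$. In every case, (i) gives $b'/d'\ge b/(2(1+e)d)$. So it suffices to bound $b/d$ from below when (ii) is unavailable.

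If $a\le2b$, then $b/d\ge1/3$. Otherwise all teeth through a general point of $R$ are tangent to $\cO(a)$. The tangent directions of the teeth then form a surface in $\P(\cT_{S^\circ})$ which is generically bijective over $S^\circ$. It defines a rank one quotient $Q$ of the pullback of $\cT_{T^\circ}$ by a Frobenius map of some exponent $p^v$, independently of $R$. As $R$ is general, $p^vb=Q\cdot R$. Extend $Q$ to a line bundle on $\cW$. We have $Q\cdot R_0>0$ because $R_0$ is very free, and $Q\cdot F>0$ by Lemma \ref{lem:stable}. The class of $R$ is a nonnegative combination of $R_0$ and $F$. This gives the bound.

Consequently each step multiplies $d/(E\cdot R)$ by a factor bounded away from $1$. So eventually $b>E\cdot R$.
\end{proof}

\section{Curves of minimal degree}\label{sec:min}

In this section $S$ is a log del Pezzo surface in \emph{characteristic zero}, and $p\ge7$ is a prime. We write $G_P$ for the local fundamental group at $P$, and $\det P$ for the order of the local class group. Call $S$ \emph{elementary} if one of the following holds:
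\begin{enumerate}
\item[(a)] $(S,\Theta)$ is not lc for some effective $\Q$-divisor $\Theta\equiv-K_S$;
\item[(b)] $Y$ has a $\P^1$-fibration whose fiber $F$ has $B\cdot F\le2$;
\item[(c)] $K_Y+C+B'\sim0$ for a $(-1)$-curve $C$ and a connected component $B'$ of $B$.
\end{enumerate}

\begin{proposition}\label{prop:min}
Assume that $S$ is not elementary, and that the torsion of $\Cl(S)$ is a $p$-group. Then $K_S^2\le1$, and the following hold.
\begin{enumerate}
\item A class of order $p$ is non-Cartier at two points at least.
\item Suppose $\Cl(S)$ is torsion free. Then some $(-1)$-curve crosses $B$ transversally in one or two points, with monodromies $g,h$ (one of them trivial in the first case), and has the following property. If $\Lambda_P\subset G_P$ are normal subgroups such that $g^j\in\Lambda\Leftrightarrow h^j\in\Lambda$ for all $j$, then some $\Lambda_P$ contains the monodromy of a component of $B$.
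\end{enumerate}
\end{proposition}

We recall three facts. First, since $\Pic Y$ is unimodular, the cokernel of $\Cl(S)\to\bigoplus\Cl(S,P)$ is dual to the torsion of $\Cl(S)$. So a prime not dividing the order of this torsion divides at most one $\det P$.

Second, a noncyclic point has a center and three arms, with determinants $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The monodromy $z$ of the center generates the scalars in $G_P$. If $z$ has order $2w$, the center has log discrepancy $1/w$, and $\det P$ is $4w$, $3w$, $2w$ or $w$ respectively. The monodromy of the tip of an arm of determinant $\nu$ has order $\nu$ modulo scalars, and $\nu$-th power $z$. In the tetrahedral and icosahedral cases, $[G_P,G_P]$ is the quaternion or binary icosahedral group. So there a normal subgroup with a nonscalar element contains $-1$.

Third:
\begin{enumerate}
\item[($\dagger$)] Let $E$ be a center with two arms which are single $(-2)$-curves $B_1,B_2$. Suppose that contractions of $(-1)$-curves away from $B_1+B_2$ turn $E$ into a $(-1)$-curve having intersection at most one with the image of the rest of $B$. Then $2E+B_1+B_2$ is a fiber, and (b) holds.
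\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:min}]
\emph{Step 1. A numerical identity.} As (a) fails, the alpha invariant of $S$ is at least $1$. So $S$ is K-stable \cite{OS} and has finite automorphism group \cite{BX}. With Bogomolov--Sommese vanishing and Riemann--Roch, this gives
\[
K_Y^2+K_Y\cdot B-1=\chi(\cT_Y(-\log B))\le0.
\]
But $0<K_S^2=K_Y^2+\sum(1-\alpha_i)(b_i-2)$. Therefore
\begin{equation}\label{eq:rigid}
K_Y^2+K_Y\cdot B=1,\qquad K_S^2=1-\sum_Pc(P),
\end{equation}
where $c(P)=\sum\alpha_i(b_i-2)\ge0$, summed over the curves above $P$. In particular $K_S^2\le1$ and $\rho(Y)\ge9$. Summing the equations for the $\alpha_i$ gives $c(P)=2-\sum(2-v_i)\alpha_i$, where $v_i$ is the valency of $B_i$.

\emph{Step 2. A minimal curve.} Let $\delta$ be the least degree of a curve on $S$ with respect to $-K_S$. Among curves of degree $\delta$, choose $C$ of least degree for a fixed ample divisor on $Y$. Then all members of $|C|$ on $Y$ are irreducible. If $C$ is smooth and rational on $Y$, it is a $(-1)$-curve. Otherwise, blowing up $C^2$ points of $C$ would give a $\P^1$-fibration with irreducible fibers, although $\rho(Y)\ge9$.

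We claim $K_S+C\not\equiv0$. Suppose the contrary; then $(S,C)$ is lc. If $K_S+C$ is not Cartier along $C$, adjunction shows that the different has type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, $(2,2,\infty)$ or $(\infty,\infty)$. Here $\infty$ is an lc point of dihedral type, which has even determinant. So $2$ or $3$ divides two determinants, which is impossible.

Thus $K_S+C$ is Cartier along $C$, with trivial restriction $\omega_C$. Its cyclic cover splits over the ample curve $C$, so $K_S+C\sim0$. If $C$ contains a singular point of $S$, it has its unique node there, and (c) holds. Otherwise $S$ is Gorenstein of degree one, and $B$ spans a root sublattice of $E_8$ of $p$-power index. It must be $E_8$, and the member of $|-K_S|$ through the singular point gives (a). This proves the claim.

By minimality of $\delta$, it follows that $|K_Y+C+B|=\emptyset$. So $C+B$ is a simple normal crossing forest of rational curves, and $C$ is a $(-1)$-curve. It meets $B$, because $C^2>0$ on $S$.

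\emph{Step 3. We have $C\cdot B\le2$.} Suppose $C$ meets $B_1,B_2,B_3$. Since $\delta>0$, we have $\alpha_1+\alpha_2+\alpha_3>2$. As $\alpha_i\le2/b_i$, the divisor $C+\sum_{i\le3}B_i/b_i$ has positive square. The divisor
\[
G=K_Y+2C+B_1+B_2+B_3
\]
is orthogonal to $C,B_1,B_2,B_3$, and is effective by Riemann--Roch. Its degree is less than $2\delta$, and is nonzero because (a) fails. So $G=C'+\Delta$, with $C'$ irreducible and $\Delta$ supported on $B$. By Step 2, $C'\ne C$.

Hence $G$ is disjoint from $C$, and then from $B_1,B_2,B_3$. By the Hodge index theorem $C'$ is a $(-1)$-curve. From $G\cdot C'=K_Y\cdot C'$ we get $\Delta\cdot C'=0$. Then $\Delta^2=K_Y\cdot\Delta\ge0$, so $\Delta=0$. Now $K_Y\cdot G=-1$ reads $K_Y^2+\sum_{i\le3}(b_i-2)=1$. By \eqref{eq:rigid}, all other $b_i$ equal $2$. Also at most one of $b_1,b_2,b_3$ exceeds $2$, since $K_S^2>0$ and $\alpha_i+\alpha_j>1$.

So there is a connected component $B'$ with $K_Y\cdot B'=K_Y\cdot B$. Then $\chi(-K_Y-B')=1$ and $|-K_S|\ne\emptyset$. Thus $K_S^2\ge\delta$, while $\delta\le\deg C'=2\delta-K_S^2$. This gives $K_S+C\equiv0$, a contradiction.

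We call the one or two singular points on $C$ its \emph{ends}.

\emph{Step 4. Lifting sections.} Let $E$ be a component of $B$ over an end, taken to be the center if the end is noncyclic. Let $\pi:T\to S$ extract $E$, so that $(T,E)$ is plt. Define $\lambda>0$ by $K_T+E+\lambda C=\pi^*(K_S+\lambda C)$. Let $L\equiv0$ be a Weil divisor on $T$, let $m\ge2$, and put
\[
M=m(K_T+E)+C+L.
\]
Assume that $\deg\lfloor M|_E\rfloor\ge0$. We claim that $K_S+\lambda C\equiv0$ and that $C^2<0$ on $T$.

As (a) fails, $K_S+\lambda C$ is nef. Suppose it is ample. From $0\le M\cdot E=(1-m\lambda)C\cdot E$ we get $m\lambda\le1$. The divisor
\[
M-E-K_T-(1-(m-1)\lambda)C\equiv(m-1)\pi^*(K_S+\lambda C)
\]
is nef and big, with round-up $M-E-K_T$. Sakai's vanishing theorem on normal surfaces \cite{Sak} gives $H^1(T,M-E)=0$. So $|M|$ has a member not containing $E$. Its degree is less than $\delta$, so it is zero. Then $m\lambda=1$ and $K_S+\lambda C\equiv0$, a contradiction.

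Thus $K_S+\lambda C\equiv0$. If $C^2>0$ on $T$, then $C$ is numerically equivalent to an effective $\Q$-divisor containing $E$, which gives (a). If $C^2=0$, then $C$ defines a fibration with $E\cdot F=2$, which gives (b). The claim follows.

We call this the \emph{critical case}. Contracting $C$ to a point $Q$ then gives an lc pair $(S_1,E)$ with $K_{S_1}+E\equiv0$, over which $C$ has log discrepancy $1-\lambda<1$.

\emph{Step 5. Noncyclic ends.} Let $P$ be a noncyclic end with center $E$, and take $L=0$. If $C$ meets $E$ on $Y$, then $m=2$ gives $\deg\lfloor M|_E\rfloor=0$. Otherwise let the arms have determinants $(x,y;\nu)$, with $C$ meeting the last. On $T$ we have $C\cdot E=i/\nu$, where $i=1$ exactly when $C$ meets the tip. Then
\[
\deg\lfloor M|_E\rfloor=-\Big\lceil\frac mx\Big\rceil-\Big\lceil\frac my\Big\rceil+\Big\lfloor\frac{m(\nu-1)+i}{\nu}\Big\rfloor.
\]
Take $m=2$ if $i\ge2$, and $m=\nu+1$ if $i=1$. We find that outside the critical case, $C$ meets a tip, and either $P$ is dihedral or $(x,y;\nu)$ is $(2,3;3)$ or $(2,3;4)$.

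In the critical case, the different on $E\subset S_1$ has degree two. If $(S_1,E)$ is not plt at $Q$, then $x=y=2$. As $K_{S_1}\cdot E<0$, we have $E^2\ge-1$ on the minimal resolution of $S_1$, and ($\dagger$) applies. So the pair is plt at $Q$. A divisor over $Q$ of log discrepancy less than one is toric. Hence the other end of $C$ is cyclic or absent, and $C$ meets a tip or the center of $P$. If it meets the center, $P$ has type $(2,2,2)$.

If it meets a tip, let $r$ be the index of $Q$, and $r_1$ that of the other end. Then $1/x+1/y+1/r=1$. So the only new possibilities are
\[
(x,y,r;\nu)=(3,3,3;2),\quad(2,4,4;3),\quad(2,3,6;5).
\]
The toric relation $r\,v_C=r_1v_E+\nu v$ between primitive vectors shows that the prime $\nu$ does not divide $r_1$.

In all cases $z$ is a power of the monodromy of $C$ at $P$, and one of the following holds:
\begin{enumerate}
\item[(I)] $\det P$ is even;
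\item[(II)] $C$ meets a tip, with $(x,y;\nu)=(2,3;3)$;
\item[(III)] $P$ is tetrahedral or icosahedral, $C$ meets a tip, and the other end is absent or cyclic of order prime to $\nu$.
\end{enumerate}

\emph{Step 6. Proof of \textup{(1)}.} Since $\Pic S$ is torsion free, a class $L$ of order $p$ is non-Cartier at some point $P$. Suppose $P$ is the only such point. Then $P\in C$, since otherwise the cyclic cover would split over the simply connected ample curve $C$. As $L\cdot C=0$, the character of $G_P$ defined by $L$ kills the monodromy of $C$. If $P$ is noncyclic, it kills $z$ by Step 5. But a polyhedral group has no character of order $p$.

So $P$ is cyclic. Let $E$ be the component over $P$ met by $C$. Then $L$ pulls back to a Weil divisor on $T$. By the toric description, $E$ contains two singular points of $T$, of indices $x,y$ divisible by $p$, at which $L$ is not Cartier. Replace $L$ by a multiple so that $L|_E$ has fractional parts $(p\pm1)/2p$ there. Both exceed $2/p$. So $m=2$ gives
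\[
\deg\lfloor M|_E\rfloor=-4+2+2+1-1=0.
\]
We are in the critical case, and the different has coefficient $1/x+1/y\le2/7$ at $Q$. This is impossible, as a nonzero coefficient is at least $1/2$.

\emph{Step 7. Proof of \textup{(2)}.} The determinants are now pairwise coprime. If all ends are cyclic, $g$ and $h$ have coprime orders, so both lie in $\Lambda$.

Suppose exactly one end $P$ is noncyclic, with monodromy $h$. Let $u$ be the order of $g$. It is prime to $\det P$, and $h^u,z^u\in\Lambda$. If $\det P$ is even, $u$ is prime to $2w$, so $z\in\Lambda$. Otherwise $w$ is odd and $z^2\in\Lambda$. By (II) or (III), $u$ is prime to $\nu$, so $h^u$ is not a scalar. Hence $-1\in\Lambda$, and again $z\in\Lambda$.

Suppose both ends are noncyclic. Then neither is critical. One end $P_1$, with monodromy $g$, is of type (II) and has odd determinant $3w_1$. The other end $P_2$ has even determinant, and $C$ meets the tip of an arm of determinant $\nu$. The orders of $g$ and $h$ are $6w_1$ and $2w_2\nu$. If $3\nmid\nu$, then $g^{2w_2\nu}\in\Lambda$ is not a scalar. So $-1=g^{3w_1}\in\Lambda$, hence $h^{3w_1}\in\Lambda$, and $z_2\in\Lambda$.

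It remains to exclude $3\mid\nu$. Then $P_2$ has type $(2,2;\nu)$. Let $\beta$ be the log discrepancy of the tip met there, so that $c(P_2)=1-\beta$. Put $\alpha=1/w_1$. The tips of $P_1$ have log discrepancies $(1+\alpha)/2$, $(j+\alpha)/3$ and $(j'+\alpha)/3$, where $j,j'\in\{1,2\}$ and $C$ meets the second. So
\[
\delta=\beta+\frac{j+\alpha}3-1,\qquad c(P_1)=\frac32-\frac{j+j'}3-\frac\alpha6.
\]
If $c'$ is the sum of $c(P)$ over the other points, \eqref{eq:rigid} gives
\[
\delta-K_S^2=\frac12-\frac{j'}3+\frac\alpha6+c'.
\]
Adjunction on $S$ gives $C^2=\delta+\alpha/3$. For the center $E$ of $P_1$ we have $\lambda=1/2$, and $C^2=\delta-\alpha/3$ on $T$. As (a) and (b) fail, $\delta<\alpha/3$. Since $K_S^2=\delta^2/(\delta+\alpha/3)$, we get $0<\delta-K_S^2<\alpha/6$. Hence $j'=2$ and $0<c'<1/6$.

So there is a third point $P_3$ with $0<c(P_3)<1/6$ and determinant prime to $6$. It is icosahedral, or cyclic of some order $r$. In the cyclic case $c(P_3)=(s+s'-2)/r$, with positive integers $s,s'$ such that $1<ss'\equiv1\pmod r$. Then $c(P_3)\ge2/(1+\sqrt{r+1})$. In both cases $|G_{P_3}|\ge120$.

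Contract $C\subset T$ to a point $Q$ of a log del Pezzo surface $S_1$. By ($\dagger$), the center of $P_2$ survives on the minimal resolution of $Q$. It is not adjacent to $E$ there, since otherwise $3$ and $\nu$ would be the coprime weights of a blow up of a smooth point. So $Q$ is noncyclic and $|G_Q|\ge8$. The other two arms of $P_1$ give points of orders $2$ and $3$. Thus on $S_1$
\[
\sum_P\Big(1-\frac1{|G_P|}\Big)\ge\frac12+\frac23+\frac78+\frac{119}{120}>3.
\]
The orbifold Bogomolov--Miyaoka--Yau inequality \cite[Section 9]{KM} bounds this sum by $3$, a contradiction.
\end{proof}

\section{Log del Pezzo case}

We return to characteristic $p$. Call a log del Pezzo surface $S$ elementary if a chosen lift to characteristic zero is. The lift has the same dual graphs and class group.

\begin{lemma}\label{lem:elementary}
If $S$ is elementary, $S^\circ$ contains a free rational curve.
\end{lemma}

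\begin{proof}
Conditions (b) and (c) pass to $S$ by Lemma \ref{lem:lift}. For (a), specialize the crepant pullback of $\Theta$ to $Y$. It stays non-lc, because log canonical thresholds on smooth varieties are computed by dimensions of jet schemes in every characteristic \cite{ZZ}.

In case (a), tie-breaking gives an lc pair $(S,\Delta)$ with $-(K_S+\Delta)$ ample and a unique lc place $E$. If $E$ is exceptional, extract it and contract the other extremal ray. We obtain a $\P^1$-fibration with section $E$, or a plt pair $(S_1,E)$ as in Proposition \ref{prop:boundary}. So $S^\circ$ has a free log rational curve, and Lemma \ref{lem:cap} applies. In case (b), that lemma applies to a general fiber.

In case (c), we may assume that $Z=C+B'$ is a cycle with normal crossings, since otherwise (a) holds. It is disjoint from the rest of $B$, and supports a divisor of positive square. Unwind $Z$ to an infinite chain $(Z_i)$ in an \'etale cover of its formal neighborhood. Long subchains also support divisors of positive square.

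Define $v_i\in\Z^2$, starting from a basis $v_0,v_1$, by $v_{i-1}+v_{i+1}=-Z_i^2v_i$. These vectors eventually turn through an angle of at least $\pi$, as otherwise every chain $Z_1+\dots+Z_l$ would be negative definite. After blowing up nodes, we may assume $v_{l+1}=-v_0$. Then $F=\sum_{i=1}^l\det(v_0,v_i)Z_i$ is a degenerate $\P^1$-fiber, with sections $Z_0$ and $Z_{l+1}$.

Since $\cO_F(F)$ is trivial and $H^1(\cO_F)=0$, the formal neighborhood of $F$ is a $\P^1$-fibration over $k[[\eps]]$. It algebraizes, with its map to $(Y,Z)$, which is formally log \'etale. The generic fiber meets $Z$ at two points, and $\cT_Y(-\log Z)$ is trivial on it. Apply Lemma \ref{lem:cap}.
\end{proof}

\begin{lemma}\label{lem:mup}
Let $L\in\Cl(S)$ have order $p$ and be non-Cartier at two points at least. Then its cyclic cover $\pi:S'\to S$ is a log del Pezzo surface with $K_{S'}^2=pK_S^2$. If $S'^\circ$ contains a free curve, so does $S^\circ$.
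\end{lemma}

\begin{proof}
Let $\omega\in H^0(\Omega^1_Y(\log B))$ correspond to $L$. By (B), its divisor of zeros is a sum $\sum Z_P$ of divisors over the singular points. Let $l$ be the length of its remaining zeros. Computing $c_2(\Omega^1_Y(\log B))$ gives
\[
3-\#\Sing S=l+\sum_PZ_P\cdot(K_Y+B-Z_P).
\]
The unweighted graph of the exceptional divisor $B_P$ over $P$ is a Dynkin diagram. If $\|\cdot\|^2$ is its Cartan form and $Z_P=\sum z_iB_i$, the term at $P$ equals
\[
\tfrac14\bigl(\|2Z_P-B_P\|^2-2\bigr)+\sum(b_i-2)z_i^2\ge0.
\]
So $l\le1$, and over $S^\circ$ the cover has at most one singular point, of type $A_{p-1}$. Where $L$ is not Cartier, $S'$ is an index one cover of a strongly $F$-regular germ, so it is strongly $F$-regular \cite[Theorem C]{CR}.

Suppose $L$ is Cartier at a singular point $P$. Then $l$ and the term at $P$ vanish. Locally the cover is $u^p=1+\varphi$ with $\varphi(P)=0$, so $Z_P$ is at least the fundamental cycle. Hence all $b_i=2$, and $2Z_P-B_P$ is a root which is at least the highest root. Thus $Z_P=B_P$ and $P$ has type $A_n$.

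On the chart $\A^2$, the quadratic part of $\varphi$ is nondegenerate. Otherwise $\omega$ would have a further zero, at a node of $B_P$ if $n\ge2$, or at the double root if $n=1$. So $S'$ is locally the quotient of an $A_{p-1}$ point by $\mu_{n+1}$, and is strongly $F$-regular.

Therefore $S'$ is klt. It is homeomorphic to $S$, and $K_{S'}\equiv\pi^*K_S$. Outside a finite set, $\cT_{S'}\to\pi^*\cT_S\xrightarrow{\omega}\cO\to0$ is exact. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By Lemma \ref{lem:elementary}, we may assume that $S$ is not elementary. Then $K_S^2\le1$ by \eqref{eq:rigid}, whose proof did not involve the class group. We use lexicographic induction on $(\lfloor-\log_2K_S^2\rfloor,\rho(Y))$.

Suppose $\Cl(S)$ has an element of prime order $\ell\ne p$. Its cyclic cover is \'etale over $S^\circ$, and is klt with $-K$ ample. It contracts to a $\P^1$-fibration, or to a log del Pezzo surface with $K^2\ge\ell K_S^2$. A general fiber, or the induction hypothesis, gives a free curve.

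So the torsion is a $p$-group. If it is nontrivial, we conclude by Proposition \ref{prop:min}(1), Lemma \ref{lem:mup} and induction.

Finally, suppose $\Cl(S)$ is torsion free. The group $\Gamma_P$ is the largest prime-to-$p$ quotient of the local fundamental group of the lift, compatibly with the classes $\gamma_i$, since both are presented by the dual graph \cite{CS}. The $(-1)$-curve of Proposition \ref{prop:min}(2) exists over $k$ by Lemma \ref{lem:lift}. Let $\Lambda_P$ be the preimage of the erasable subgroup. By Lemma \ref{lem:erase}, some component $E$ of $B$ has erasable monodromy.

Let $\pi:T\to S$ extract $E$. Since $-K_T+\pi^*K_S$ is a nonnegative multiple of $E$, the other extremal ray of $T$ is $K_T$-negative. It defines a $\P^1$-fibration, or a contraction to a log del Pezzo surface $S_1$. In the latter case $K_{S_1}^2\ge K_S^2$. The contracted curve is a $(-1)$-curve on $Y$, so the minimal resolution of $S_1$ has smaller Picard number. By induction $S_1^\circ$ contains a free curve.

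By Proposition \ref{prop:ruled} or \ref{prop:upgrade}, the pair $(Y,B-E)$ satisfies the alternative. Lemma \ref{lem:stable} excludes a pure tensor. So this pair has a very free log rational curve, and $T^\circ$ contains a very free rational curve by Lemma \ref{lem:cap}. Proposition \ref{prop:remove} completes the proof.
\end{proof}

\section{Two examples}\label{sec:eg}

\begin{proposition}
For $p>5$, there is a log rationally connected surface pair with a nonzero log one form.
\end{proposition}

\begin{proof}
Let $S=\P^2/\mu_p$, with weights $(0,1,2)$. Images of general lines connect general points of $S^\circ$. As $\Cl(S)$ has $p$-torsion, $(Y,B)$ has a nonzero log one form by Lemma \ref{lem:forms}.
\end{proof}

\begin{proposition}
For $p=2,3,5$, there is a log del Pezzo surface such that $(Y,B)$ has no free log rational curve, although $\kappa(Y,B)=-\infty$.
\end{proposition}

\begin{proof}
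In these characteristics there are log del Pezzo surfaces violating Kodaira vanishing for Weil divisors \cite{CT19,Ber,ABL}. For them $(Y,B)$ does not lift to $W_2(k)$ \cite[Section 2]{Kaw}. So $H^2(Y,\cT_Y(-\log B))\ne0$, and by duality $\cO_Y(-K_Y)$ embeds in $\Omega^1_Y(\log B)$. Since $-K_Y$ is big, $\cT_Y(-\log B)$ is not nef on the general member of any covering family of curves.
\end{proof}

\begin{thebibliography}{BLRT23}

\bibitem[ABL22]{ABL} E. Arvidsson, F. Bernasconi and J. Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

\bibitem[BLRT23]{BLRT} R. Beheshti, B. Lehmann, E. Riedl and S. Tanimoto, \emph{Rational curves on del Pezzo surfaces in positive characteristic}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023).

\bibitem[Ber21]{Ber} F. Bernasconi, \emph{Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3}, J. Pure Appl. Algebra \textbf{225} (2021).

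\bibitem[BX19]{BX} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[CR22]{CR} J. Carvajal-Rojas, \emph{Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[CT19]{CT19} P. Cascini and H. Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. \textbf{141} (2019).

\bibitem[CT26]{CT26} J.-C. Chen and H.-H. Tseng, \emph{On rational curves relative to a divisor}, arXiv:2611.05809.

\bibitem[CS93]{CS} S. D. Cutkosky and H. Srinivasan, \emph{Local fundamental groups of surface singularities in characteristic $p$}, Comment. Math. Helv. \textbf{68} (1993).

\bibitem[DGG+26]{DGG} B. Dong, G. Gao, B. Guo, Z. Sun, B. Wu and S.-Y. Xie, \emph{Constructing rational curves via jets on projective varieties with non-nef canonical bundle}, arXiv:2609.28465.

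\bibitem[Gra21]{Gra} P. Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[GZ94]{GZ} R. V. Gurjar and D.-Q. Zhang, \emph{$\pi_1$ of smooth points of a log del Pezzo surface is finite: I}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994).

\bibitem[HR19]{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Kaw22]{Kaw} T. Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022); arXiv:2108.03768.

\bibitem[KM99]{KM} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[KMM92]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992).

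\bibitem[Lac24]{Lac} J. Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024).

\bibitem[LMM21]{LMM} C. Liedtke, G. Martin and Y. Matsumoto, \emph{Linearly reductive quotient singularities}, arXiv:2102.01067.

\bibitem[MR83]{MR} V. B. Mehta and A. Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, Lecture Notes in Math., vol. 997, Springer, 1983.

\bibitem[MT84]{MT} M. Miyanishi and S. Tsunoda, \emph{Logarithmic del Pezzo surfaces of rank one with noncontractible boundaries}, Japan. J. Math. \textbf{10} (1984).

\bibitem[OS12]{OS} Y. Odaka and Y. Sano, \emph{Alpha invariant and K-stability of $\Q$-Fano varieties}, Adv. Math. \textbf{229} (2012).

\bibitem[PP24]{PP} K. Palka and T. Pe{\l}ka, \emph{On the structure of open del Pezzo surfaces}, arXiv:2412.07458.

\bibitem[Rus81]{Rus} P. Russell, \emph{On affine-ruled rational surfaces}, Math. Ann. \textbf{255} (1981).

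\bibitem[Sak84]{Sak} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984).

\bibitem[Sat12]{Sat} M. Satriano, \emph{The Chevalley--Shephard--Todd theorem for finite linearly reductive group schemes}, Algebra Number Theory \textbf{6} (2012).

\bibitem[She10]{She} M. Shen, \emph{Foliations and rational connectedness in positive characteristic}, J. Algebraic Geom. \textbf{19} (2010).

\bibitem[Tan14]{Tan} H. Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014).

\bibitem[Xu26]{Xu} Z. Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\bibitem[Zar58]{Zar} O. Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface}, Illinois J. Math. \textbf{2} (1958).

\bibitem[Zha88]{Zha} D.-Q. Zhang, \emph{Logarithmic del Pezzo surfaces of rank one with contractible boundaries}, Osaka J. Math. \textbf{25} (1988).

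\bibitem[Zhu14]{Zhu} Y. Zhu, \emph{Log rationally connected surfaces}, arXiv:1412.2665.

\bibitem[Zhu17]{ZZ} Z. Zhu, \emph{Log canonical thresholds in positive characteristic}, Math. Z. \textbf{287} (2017).

\end{thebibliography}
\end{document}
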